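\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{\textbf{Fact}}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ImH}{\mathrm{Im}\,\mathbb{H}}

\title{Einstein deformations that destroy all real Killing spinors, and non-Sasakian Einstein deformations of Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed manifold, parallel spinors survive Ricci-flat deformations. It has been an open question whether an Einstein metric with a real Killing spinor can be deformed, through Einstein metrics, to one without any. We show that it can, in dimensions $7$ and $15$.

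We also construct Sasaki-Einstein $7$-manifolds with Einstein deformations that are not Sasakian, and nearly parallel $G_2$-manifolds with Einstein deformations that have neither a Killing spinor nor a Sasakian structure. In dimension $7$, each phenomenon occurs in infinitely many homotopy types.

The examples are finite free quotients of toric $3$-Sasakian manifolds, and one of them is written out explicitly. The simply connected case remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Killing spinors, including parallel ones, reduce the Einstein equation to first order systems. A basic question about the Einstein moduli space is whether such a reduction persists when the metric is deformed.

For parallel spinors on closed manifolds it does, by the work of Wang \cite{W91}, Nordstr\"om \cite{N} and Ammann-Kr\"oncke-Weiss-Witt \cite{AKWW}. For real Killing spinors, van Coevering \cite{vC} showed that their number can drop: toric $3$-Sasakian $7$-manifolds with $b_2\geq 2$ have three Killing spinors, and they deform to Sasaki-Einstein metrics with two. Whether a metric with a Killing spinor can have an Einstein deformation with no Killing spinor at all is recorded as unknown in the survey of Schwahn-Semmelmann \cite[Section 8.3]{SS}. In a similar direction, Boyer-Galicki \cite[Section 6]{BG} ask how the Sasaki-Einstein moduli space is related to the full Einstein moduli space.

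In this paper we answer the first question affirmatively. Concerning the second, we show that the Sasaki-Einstein metrics need not form an open subset of the Einstein moduli space.

\subsection{Background of the construction}

\subsubsection{General background}

\begin{Def}
Let $M$ be a closed connected manifold of dimension $d$.

\textbf{1. Einstein deformation:} a smooth family of metrics $g_t$, $|t|<\epsilon$, with $Ric(g_t)=(d-1)g_t$. The volume of such a family is constant.

\textbf{2. Killing spinor:} given a spin structure, a solution of $\nabla_Y\psi=\frac12 Y\cdot\psi$ or of $\nabla_Y\psi=-\frac12 Y\cdot\psi$. Under our normalization no other Killing constant can occur. A metric \textit{has a Killing spinor} if there is a non-zero solution.

\textbf{3. Sasakian metric:} a metric $g$ whose cone $C(M)=(\R_+\times M,\ dr^2+r^2g)$ has a parallel orthogonal complex structure.
\end{Def}

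In dimension $7$, a metric has a Killing spinor for some spin structure exactly when it is induced by a nearly parallel $G_2$-structure \cite{Bar}.

\subsubsection{An admissible configuration and the associated data}

\begin{Def}\label{Def admissible}
Let $m\geq 2$ and $n\geq m+2$. Vectors $v_1,\dots,v_n\in\Z^m$ form an \textit{admissible configuration} if they generate $\Z^m$, any $m$ of them are linearly independent, and any $m-1$ of them are part of a basis of $\Z^m$.
\end{Def}

An admissible configuration defines a surjection $T^n\rightarrow T^m=\R^m/\Z^m$, which sends the $a$-th coordinate circle to the circle in the direction $v_a$. Its kernel $K$ is a torus of dimension $n-m$. For real $t$ we set
\begin{equation}\label{equ vt}
v_a(t)\triangleq v_a\ \ (a<n),\qquad v_n(t)\triangleq v_n+tv_1,\qquad
L_t\triangleq\{(\langle v_a(t),y\rangle)_{a=1}^n\ |\ y\in\R^m\}.
\end{equation}
Thus $L_0\subset\R^n$ is the orthogonal complement of the Lie algebra $\mathfrak{k}$ of $K$. The pairing $\langle\ ,\ \rangle$ is always extended bilinearly.

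The torus $T^n$ acts on $\HH^n$ by left multiplication. A unit quaternion $q$ acts by $R_q(u)\triangleq uq$. We write $u_a=z_a+jw_a$ with $z_a,w_a\in\C$. The hyperk\"ahler moment map of $T^n$ is, up to a constant,
\begin{equation}\label{equ moment}
\mu_a(u)=\bar u_a\, i\, u_a=i(|z_a|^2-|w_a|^2)+2k\,z_aw_a .
\end{equation}
It satisfies $|\mu_a|=|u_a|^2$ and $\mu(uq)=\bar q\mu(u)q$. Its $i,j,k$-components are denoted by $\mu^i,\mu^j,\mu^k\in\R^n$.

\subsubsection{Introducing the family $S_t$}

We deform two of the three moment map equations of $K$, and keep the third:
\begin{equation}\label{equ Nt}
N_t\triangleq\{u\in\HH^n\ |\ |u|=1,\ \ \mu^i\in L_0,\ \ \mu^j\in L_t,\ \ \mu^k\in L_t\},\qquad S_t\triangleq N_t/K.
\end{equation}
The manifold $S\triangleq S_0$ is a toric $3$-Sasakian manifold of dimension $4m-1$, as constructed by Boyer-Galicki-Mann-Rees \cite{BGMR}.

\begin{Def}\label{Def G}
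Let $G$ be the compact group generated by $T^n$, the maps $R_{e^{i\theta}}$, and $R_j$. For an odd prime $p$, we single out the elements
\[
\rho_p\triangleq R_{e^{2\pi i/p}},\qquad \gamma(u)\triangleq(u_1j,\ u_2j,\ iu_3j,\ \dots,\ iu_nj).
\]
\end{Def}

Conjugation by $e^{i\theta}$ or by $j$ preserves the splitting $\ImH=\R i\oplus(\R j+\R k)$. Hence $G$ preserves every $N_t$. It commutes with $K$, so it acts on every $S_t$.

\subsection{The main theorem}

\begin{thm}\label{Thm 1}
There are closed connected manifolds $M$ with Einstein deformations $g_t$ of each of the following types.

$\mathbb{I}$ (Loss of all Killing spinors). $M$ has dimension $7$ or $15$, and both dimensions occur. The metric $g_0$ has a Killing spinor. For $t\neq0$, the metric $g_t$ has no Killing spinor, for any spin structure.

$\mathbb{II}$ (Loss of the Sasakian structure). $M$ has dimension $7$. The metric $g_0$ is Sasaki-Einstein, and its cone has holonomy contained in $SU(4)$. For $t\neq0$, the metric $g_t$ is not Sasakian.

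$\mathbb{III}$ (Neither structure remains). $M$ has dimension $7$. The metric $g_0$ has a Killing spinor. For $t\neq0$, the metric $g_t$ is not Sasakian and has no Killing spinor, for any spin structure.

In dimension $7$, each type occurs on manifolds of infinitely many homotopy types.
\end{thm}

In particular, being induced by a nearly parallel $G_2$-structure is not an open condition on Einstein metrics. Part $\mathbb{I}$ also has a consequence for the Dirac operator $D$.

\begin{cor}\label{Cor Dirac}
The lowest eigenvalue of $D^2$ need not be constant along an Einstein deformation of a metric with a Killing spinor. On the manifolds in Theorem \ref{Thm 1}.$\mathbb{I}$, it equals $\frac{d^2}{4}$ at $t=0$ and is strictly larger for $t\neq0$.
\end{cor}

\begin{rmk}\label{rmk scope}
All our manifolds are quotients $S/\Gamma$ by non-trivial finite groups, and the lift of $g_t$ to $S$ is Sasaki-Einstein. We do not decide whether Theorem \ref{Thm 1} has a simply connected analogue. Nor do we decide whether the infinitesimal deformations of $S$ found in \cite{vC}, which preserve no Killing spinor of $S$, are integrable.
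\end{rmk}

The next result explains the role of the $3$-Sasakian cover. Among locally Sasakian deformations, nothing is lost if the initial cone has full special unitary holonomy.

\begin{prop}\label{prop necessity}
Let $g_t$ be an Einstein deformation on a closed manifold $M$ of dimension $2N-1$, $N\geq3$. Suppose that every $g_t$ lifts to a Sasakian metric on the universal cover $\widetilde M$, and that the cone over $(\widetilde M,g_0)$ has holonomy $SU(N)$. Then for small $t$ the following holds.
\begin{itemize}
\item For each spin structure, $g_t$ and $g_0$ have the same number of independent Killing spinors.
\item $g_t$ is Sasakian if and only if $g_0$ is.
\end{itemize}
\end{prop}

\subsection{An example}\label{sect example}

Let $m=2$, $n=4$, and
\begin{equation}\label{equ example}
v_1=(1,0),\quad v_2=(0,1),\quad v_3=(1,2),\quad v_4=(2,-1).
\end{equation}
With $y_a\triangleq|z_a|^2-|w_a|^2$, the manifold $N_t\subset\mathbb{S}^{15}$ is given by
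\begin{align*}
y_3&=y_1+2y_2, & z_3w_3&=z_1w_1+2z_2w_2,\\
y_4&=2y_1-y_2, & z_4w_4&=(2+t)z_1w_1-z_2w_2,
\end{align*}
and $K=\{(\alpha^{-1}\beta^{-2},\ \alpha^{-2}\beta,\ \alpha,\ \beta)\ |\ \alpha,\beta\in U(1)\}$.

\begin{cor}\label{Cor example}
For the configuration \eqref{equ example}, each group $\Gamma$ below acts freely on $S$, and $S/\Gamma$ has an Einstein deformation with the listed properties.
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|l|l|}
\hline
$\Gamma$ & order & $t=0$ & $t\neq0$\\ \hline
$\langle\rho_3\rangle$ & $3$ & has a Killing spinor & no Killing spinor\\ \hline
$\langle\gamma\rangle$ & $4$ & Sasaki-Einstein & not Sasakian\\ \hline
$\langle\rho_3,\gamma\rangle$ & $12$ & has a Killing spinor & no Killing spinor, not Sasakian\\ \hline
\end{tabular}
\end{center}
\end{cor}

\subsection{Sketch of the proof of Theorem \ref{Thm 1}}

We first put a $G$-invariant Sasaki-Einstein metric $g_t$ on $S_t$, and show that the holonomy of its cone jumps from $Sp(m)$ to $SU(2m)$ as $t$ leaves $0$. For $m=2$, the existence of Sasaki-Einstein deformations of $S$ with this jump is due to van Coevering \cite{vC,vC2}. The use of an anti-holomorphic symmetry to remove the obstruction appears in van Coevering-Tipler \cite[Theorem 4.2.2]{vCT}. We give a complete proof in the model \eqref{equ Nt}, because we need invariance under the whole group $G$, and also the case $m=4$.

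We then sort the Killing spinors by their weights under the Reeb flow. At $t=0$ the weights are $-m,-m+2,\dots,m$. For $t\neq0$ only $\pm m$ remain. When $m$ is even, the spinor of weight $0$ descends to every free quotient by a subgroup of $G$, while $\rho_p$ prevents the spinors of weight $\pm m$ from descending. Likewise, $\gamma$ preserves one of the complex structures that exist at $t=0$, but reverses the one that survives.

For a single metric, the effect of such quotients on parallel and Killing spinors was studied by Wang \cite{W95} and Moroianu-Semmelmann \cite{MS}. The new point here is to find freely acting groups that preserve an entire Einstein deformation and retain only the structures it destroys.

Section \ref{sect cones} describes the K\"ahler cones over $S_t$. Section \ref{sect Einstein} constructs the Einstein metrics and determines their holonomy. Section \ref{sect proof} passes to the quotients and proves the results stated above. Three elementary verifications are left to the Appendix.

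\section{Sasakian geometry of the deformed quotients}\label{sect cones}

\subsection{General conventions and quoted results}

Laplacians are non-negative operators. A tensor on a cone has \textit{degree} $s$ if its Lie derivative along $r\partial_r$ is $s$ times itself. A parallel $2$-form has degree $2$. On a K\"ahler cone with complex structure $I$, the Reeb field is $\xi=I(r\partial_r)$. It is a holomorphic Killing field with $\nabla\xi=I$.

We use three known results.

\begin{fact}[B\"ar \cite{Bar}]\label{fact Bar}
On an odd-dimensional spin manifold $M$, the direct sum of the spaces of Killing spinors with constants $\frac12$ and $-\frac12$ is naturally isomorphic to the space of parallel spinors on $C(M)$. The isomorphism commutes with pullback by coverings.
\end{fact}

\begin{fact}[Gallot \cite{Ga}, and the Berger-Simons theorem \cite{Besse}]\label{fact holonomy}
Let $M$ be closed and simply connected, of dimension $4m-1$ with $m\geq2$, and not diffeomorphic to a sphere. If $C(M)$ is Ricci-flat and K\"ahler, its holonomy is $SU(2m)$ or $Sp(m)$. In the first case, every parallel $2$-form is a multiple of the K\"ahler form. In the second case, the parallel $(2,0)$-forms are the multiples of one holomorphic symplectic form.
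\end{fact}

\begin{fact}[Wang \cite{W89}]\label{fact spinors}
On a spin K\"ahler manifold of complex dimension $N$, the spinor bundle splits as $\Sigma_0\oplus\dots\oplus\Sigma_N$, and Clifford multiplication by the K\"ahler form acts on $\Sigma_q$ as $\sqrt{-1}(2q-N)$. For holonomy $SU(N)$, the parallel spinors are spanned by one section of $\Sigma_0$ and one of $\Sigma_N$. For holonomy $Sp(m)$ and $N=2m$, they are spanned by one section of each of $\Sigma_0,\Sigma_2,\dots,\Sigma_{2m}$.
\end{fact}

From here on, an admissible configuration is fixed and $|t|$ is small.

\subsection{The underlying manifold}

\begin{lem}\label{lem smooth}
The sets $N_t$ form a smooth family of closed manifolds on which $K$ acts freely. There are $G$-equivariant diffeomorphisms $N_t\cong N_0$, hence $S_t\cong S$, which depend smoothly on $t$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem smooth}:]
If $u\in N_0$, then $\mu_a(u)=\langle v_a,x\rangle$ for a non-zero $x\in\R^m\otimes\ImH$. Any $m$ of the $v_a$ are independent, so at most $m-1$ of the coordinates $u_a$ vanish. The stabilizer of $u$ in $T^n$ is the corresponding coordinate subtorus. It injects into $T^m$, because the corresponding $v_a$ are part of a basis of $\Z^m$. Thus $K$ acts freely on $N_0$.

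Consequently the hyperk\"ahler moment map of $K$ is a submersion along $N_0$ \cite{HKLR}. By homogeneity, so is its restriction to the unit sphere. By compactness, the equations in \eqref{equ Nt} remain transverse for small $t$. So $\{(u,t)\,|\,u\in N_t\}$ is a manifold with a proper $G$-invariant submersion onto an interval. The flow of a $G$-invariant lift of $\partial_t$ gives the diffeomorphisms.
\end{proof}

The topology of $S$ is known \cite{BGMR}. The following is all we need, and Appendix \ref{Appendix topology} gives a short proof.

\begin{lem}\label{lem topology}
$S$ is connected and simply connected, and $\pi_2(S)$ surjects onto $\Z^{n-m}$. In particular $S$ is not a sphere.
\end{lem}

\subsection{The K\"ahler cones and their holomorphic volume forms}

Right multiplication by $i$ is a complex structure on $\HH^n$, with holomorphic coordinates $(z,w)$. Choose a real basis $c^1(t),\dots,c^{n-m}(t)$ of $L_t^{\perp}$, smooth in $t$, and put $f_b\triangleq\sum_a c^b_a(t)z_aw_a$. By \eqref{equ moment}, the conditions $\mu^j,\mu^k\in L_t$ define the complex variety
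\[
Y_t\triangleq\{f_1=\dots=f_{n-m}=0\}\subset\C^{2n}.
\]
By the transversality in Lemma \ref{lem smooth}, the $df_b$ are independent along $\R_+N_t$. So $Y_t$ is smooth there, of complex dimension $n+m$.

The remaining condition $\mu^i\in L_0$ says that the K\"ahler moment map of $K$ vanishes. Therefore
\[
X_t\triangleq(\R_+N_t)/K=\R_+\times S_t
\]
is a K\"ahler quotient of complex dimension $2m$. We denote its complex structure by $I_t$ and its K\"ahler form by $\omega_t$. It is a K\"ahler cone with radius $r=|u|$, and its Reeb field $\xi$ generates the maps $R_{e^{i\theta}}$. Through Lemma \ref{lem smooth} we view $(I_t,\omega_t)$ as a smooth family of structures on $\R_+\times S$, with $r$, $\xi$ and the action of $G$ independent of $t$.

The group $G$ acts on $X_t$ by isometries. The actions of $T^n$ and $R_{e^{i\theta}}$ are holomorphic. The map
\begin{equation}\label{equ Rj}
R_j(z,w)=(-\bar w,\bar z)
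\end{equation}
is anti-holomorphic.

At $t=0$, the cone $X_0$ is a hyperk\"ahler quotient, and its holonomy is $Sp(m)$ by Fact \ref{fact holonomy}. For a unit $e\in\ImH$, right multiplication by $e$ induces a complex structure $J_e$, with K\"ahler form $\varpi_e$ and Reeb field $\xi_e$. We have $I_0=J_i$. The fields $\xi_e$ generate the action of all the $R_q$, and $R_q^{*}J_e=J_{qe\bar q}$. The torus $T^n$ preserves every $J_e$.

\begin{lem}\label{lem Omega}
There is a smooth family of nowhere vanishing holomorphic volume forms $\Omega_t$ on $X_t$, of degree $2m$ and invariant under $T^n$. The norm $|\Omega_t|$ is a $G$-invariant function on $S$, and $|\Omega_0|$ is constant.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem Omega}:]
Near $\R_+N_t$, let $\Theta_t$ be the residue volume form of $Y_t$, defined by
\[
df_1\wedge\dots\wedge df_{n-m}\wedge\Theta_t=dz_1\wedge dw_1\wedge\dots\wedge dz_n\wedge dw_n.
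\]
Let $Z_1,\dots,Z_{n-m}$ be the holomorphic vector fields given by a basis of $\mathfrak{k}$. They commute, they preserve $\Theta_t$, and they are pointwise independent along $\R_+N_t$. Locally, $X_t$ is the leaf space of the holomorphic foliation they span. So the contraction of $\Theta_t$ with $Z_1\wedge\dots\wedge Z_{n-m}$ descends to a nowhere vanishing holomorphic volume form $\Omega_t$ on $X_t$. Its degree is $2n-2(n-m)=2m$, so its norm is independent of $r$.

The torus $T^n$ preserves $\Omega_t$, and $R_{e^{i\theta}}$ multiplies it by $e^{2mi\theta}$. The coefficients of $f_b$ are real, so \eqref{equ Rj} gives $R_j^{*}f_b=-\bar f_b$. Since $R_j$ commutes with $K$, we get $R_j^{*}\Omega_t=\pm\bar\Omega_t$. Hence the norm is $G$-invariant.

Finally, $X_0$ is Ricci-flat, so $\log|\Omega_0|$ is pluriharmonic. Being independent of $r$, it is harmonic on the closed manifold $S$, hence constant.
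\end{proof}

\section{The Einstein metrics and the holonomy of their cones}\label{sect Einstein}

\subsection{The kernel of the linearized operator}

Let $\Delta_S$ be the Laplacian of the $3$-Sasakian metric on $S$. The linearization of the Monge-Amp\`ere equation below is a multiple of $8m-\Delta_S$, which has a kernel. We show that $G$-invariance removes it. The first step of the proof is the Lichnerowicz-Matsushima argument for cones (cf.\ \cite[Theorem 2.14]{HS}).

\begin{lem}\label{lem kernel}
Let $\psi$ be a real function on $S$ with $\xi\psi=0$ and $\Delta_S\psi=8m\psi$. Then $\psi\circ R_j=-\psi$. In particular, $\psi=0$ if $\psi$ is $G$-invariant.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem kernel}:]
The function $H\triangleq r^2\psi$ is harmonic on $X_0$. Put $W\triangleq J_i\nabla H$.

Step 1: $W$ is a holomorphic Killing field that commutes with $r\partial_r$.

Since $X_0$ is K\"ahler, the $1$-form $W^{\flat}$ is harmonic and coclosed. It has degree $2$, and $W^{\flat}(r\partial_r)=-\xi H=0$. Hence $W^{\flat}=r^2\alpha$ for a coclosed $1$-form $\alpha$ on $S$. For coclosed $\alpha$, the Hodge Laplacian of a cone of real dimension $4m$ satisfies
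\[
\Delta(r^s\alpha)=r^{s-2}\,[\Delta_S\alpha-s(s+4m-4)\alpha].
\]
Taking $s=2$, we find $\Delta_S\alpha=2(4m-2)\alpha=2Ric(\alpha)$. A coclosed $1$-form with this property on a closed manifold is dual to a Killing field, by Bochner's formula. Thus $W$ is a Killing field commuting with $r\partial_r$. It is Hamiltonian for $\varpi_i$, so it also preserves $J_i$.

Step 2: $W$ is invariant under all the $R_q$.

Let $\varpi$ be the parallel holomorphic symplectic form of $J_i$. Its real and imaginary parts span the same plane as $\varpi_j,\varpi_k$. By Step 1 and Fact \ref{fact holonomy}, $L_W\varpi=c\varpi$ for a constant $c$. Both $W$ and $J_iW=-\nabla H$ are divergence free, so $W$ preserves the parallel holomorphic volume form $\varpi^m$. This gives $c=0$. Therefore $W$ preserves every $J_e$, and it commutes with every $\xi_e=J_e(r\partial_r)$.

Step 3: By homogeneity, $2H=\langle\nabla H,r\partial_r\rangle=\langle W,\xi\rangle$. The isometry $R_j$ preserves $W$ and sends $\xi$ to $-\xi$. Hence it sends $H$ to $-H$.
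\end{proof}

\subsection{Solving the Monge-Amp\`ere equation}

\begin{prop}\label{prop Einstein}
There is a smooth family of Ricci-flat K\"ahler cone metrics on $(X_t,I_t)$, equal to the hyperk\"ahler metric at $t=0$. These metrics are $G$-invariant, have Euler field $r\partial_r$ and Reeb field $\xi$, and make $\Omega_t$ parallel. Their links form a $G$-invariant Einstein deformation $g_t$ of the $3$-Sasakian metric $g_0$ on $S$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop Einstein}:]
Let $C^{l,\alpha}_G$ denote the H\"older space of $G$-invariant functions on $S$. These functions are annihilated by $\xi$. For small $\varphi\in C^{2,\alpha}_G$, the form
\[
\omega_{t,\varphi}\triangleq\tfrac{\sqrt{-1}}{2}\,\partial_t\bar\partial_t(r^2e^{\varphi})
\]
defines a K\"ahler cone metric on $(X_t,I_t)$, with radius $re^{\varphi/2}$ and the same Euler and Reeb fields. Here $\partial_t,\bar\partial_t$ are the Dolbeault operators of $I_t$. The metric is $G$-invariant, because $G$ preserves the potential and acts holomorphically or anti-holomorphically. By Lemma \ref{lem Omega},
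\[
\mathcal{F}(t,\varphi)\triangleq\log\frac{\omega_{t,\varphi}^{2m}}{\omega_t^{2m}}-\log\frac{|\Omega_t|^2}{|\Omega_0|^2}
\]
is a smooth map from a neighborhood of $(0,0)$ in $\R\times C^{2,\alpha}_G$ to $C^{0,\alpha}_G$, and $\mathcal{F}(0,0)=0$. Its derivative in $\varphi$ at $(0,0)$ is
\[
\psi\ \longmapsto\ -\tfrac14\Delta_{X_0}(r^2\psi)=\tfrac14(8m-\Delta_S)\psi .
\]
This operator is elliptic and self-adjoint, and it commutes with $G$. By Lemma \ref{lem kernel} it is injective on $C^{2,\alpha}_G$, so it is an isomorphism onto $C^{0,\alpha}_G$.

The implicit function theorem gives solutions $\varphi_t$ of $\mathcal{F}(t,\varphi_t)=0$ with $\varphi_0=0$. By elliptic regularity they are smooth on $S$ and in $t$. The equation says that $\Omega_t$ has constant norm with respect to $\omega_{t,\varphi_t}$. Hence $\Omega_t$ is parallel and the metric is Ricci-flat. We identify the link $\{re^{\varphi_t/2}=1\}$ with $S$ along the rays. This identification commutes with $G$, and it yields $g_t$.
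\end{proof}

In what follows, $X_t$ carries this Ricci-flat metric.

\subsection{Invariant holomorphic functions and the jump of holonomy}

We show that the parameter $t$ obstructs a hyperk\"ahler structure. The equations
\begin{equation}\label{equ x}
z_aw_a=\langle v_a(t),x\rangle,\qquad a=1,\dots,n,
\end{equation}
define a holomorphic map $x:X_t\rightarrow\C^m$. It has degree $2$ and is invariant under $T^m=T^n/K$.

\begin{lem}\label{lem functions}
Every $T^m$-invariant holomorphic function $f$ of degree $2$ on $X_t$ is a linear function of $x$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem functions}:]
Let $U\subset\C^m$ be the complement of the hyperplanes $\langle v_a(t),x\rangle=0$. The part of $Y_t$ lying over $U$ is identified with $(\C^{*})^n\times U$ by the coordinates $(z,x)$. Hence $x:X_t\rightarrow\C^m$ is a submersion over $U$, and its fibers there are tangent to the complex span of the vector fields of $T^m$.

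These fibers are connected. Indeed, given $x\in U$ and $y\in\R^m$, the equations \eqref{equ x} and $|z_a|^2-|w_a|^2=\langle v_a,y\rangle$ define exactly one $T^n$-orbit, which depends continuously on $y$. It follows that $f=F(x)$ over $U$, for a holomorphic function $F$ on $U$.

On the orbit with $y=0$ we have $r^2=2\sum_a|\langle v_a(t),x\rangle|$. Since $|f|\leq Cr^2$, this gives $|F(x)|\leq C'|x|$. By Riemann's extension theorem and Liouville's theorem, $F$ is linear. The identity $f=F(x)$ then holds on all of the connected manifold $X_t$.
\end{proof}

\begin{prop}\label{prop holonomy}
For $t\neq0$, the holonomy of $X_t$ is $SU(2m)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop holonomy}:]
Otherwise, by Lemma \ref{lem topology} and Fact \ref{fact holonomy}, the holonomy is $Sp(m)$. Let $\varpi$ span the parallel $(2,0)$-forms. The torus $T^m$ acts on $\C\varpi$ by a character. It preserves $\varpi^m$, which is a constant multiple of $\Omega_t$. Since $T^m$ is connected, the character is trivial.

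For $v\in\R^m$, let $V_v$ be the corresponding vector field on $X_t$, and set
\[
h_v\triangleq\varpi(r\partial_r,V_v).
\]
Cartan's formula gives $dh_v=-2V_v\lrcorner\,\varpi$. Thus $h_v$ is holomorphic, and it is not identically zero when $v\neq0$. It is $T^m$-invariant and has degree $2$. By Lemma \ref{lem functions}, there is a non-zero complex $m\times m$ matrix $A$ such that
\[
h_v=\langle Av,x\rangle\qquad\text{for all }v\in\R^m.
\]

The field $V_{v_a}$ generates the $a$-th coordinate circle, so $h_{v_a}$ vanishes on $\{u_a=0\}$. Every non-zero $x$ with $\langle v_a(t),x\rangle=0$ is attained on this set: take a solution of \eqref{equ x} with $|z_b|=|w_b|$ for all $b$. Therefore
\[
Av_a\in\C\, v_a(t)\qquad\text{for all }a.
\]
Since $n\geq m+2$, the vectors $v_1,\dots,v_{m+1}$ are eigenvectors of $A$. Any $m$ of them are independent, so $A$ is a non-zero scalar. The case $a=n$ now says that $v_n$ is proportional to $v_n+tv_1$. This forces $t=0$.
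\end{proof}

\section{Reeb weights, free actions, and the proof of Theorem \ref{Thm 1}}\label{sect proof}

\subsection{The structures that descend to a quotient}

The cone $X_t$ is simply connected and has trivial canonical bundle, so it has a unique spin structure. An orientation preserving isometry has exactly two lifts to it, and their actions on spinors differ by a sign. The Reeb flow lifts canonically, by continuity from the identity.

Let $\omega$ be the K\"ahler form of the Ricci-flat metric. Since $d\xi^{\flat}=2\omega$, the spinorial Lie derivative of a parallel spinor $\psi$ is
\begin{equation}\label{equ Lie}
L_{\xi}\psi=\nabla_{\xi}\psi-\tfrac14\,d\xi^{\flat}\cdot\psi=-\tfrac12\,\omega\cdot\psi .
\end{equation}
We say that $\psi$ has \textit{weight} $l$ if $L_\xi\psi=\sqrt{-1}\,l\psi$. By Fact \ref{fact spinors} and Proposition \ref{prop holonomy}, the weights of the parallel spinors are as follows, each with multiplicity one.
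\begin{equation}\label{equ weights}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & holonomy & weights\\ \hline
$t=0$ & $Sp(m)$ & $-m,\ -m+2,\ \dots,\ m$\\ \hline
$t\neq0$ & $SU(2m)$ & $-m,\ m$\\ \hline
\end{tabular}
\end{equation}

\begin{lem}\label{lem descent}
Let $\Gamma\subset G$ be a finite subgroup acting freely on $S$. Then $g_t$ descends to an Einstein deformation on $M=S/\Gamma$, and the following holds.
\begin{enumerate}
\item If $m$ is even, then $(M,g_0)$ has a Killing spinor for some spin structure.
\item If $\rho_p\in\Gamma$ and $p\nmid 2m$, then for $t\neq0$, $(M,g_t)$ has no Killing spinor for any spin structure.
\item If $\gamma\in\Gamma$, then for $t\neq0$, $(M,g_t)$ is not Sasakian.
\item If $m=2$ and $\Gamma=\langle\gamma\rangle$, then $(M,g_0)$ is Sasakian, and its cone has holonomy contained in $SU(4)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem descent}:]
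The metrics descend because they are $G$-invariant.

1. The real dimension $4m$ of $X_0$ is divisible by $8$, so the spinor bundle is the complexification of a bundle of real Clifford modules. By \eqref{equ Lie} and \eqref{equ weights}, the real parallel spinors annihilated by $\omega$ form a line. Let $\psi_0$ be a unit spinor in it.

Every $a\in\Gamma$ preserves the orientation of $X_0$, because it lies in the connected group generated by $T^n$ and all the $R_q$. It also satisfies $a^{*}\omega=\pm\omega$. So its two lifts preserve the line $\R\psi_0$ and act on it by $+1$ and $-1$. Let $\tilde a$ be the lift that fixes $\psi_0$. By uniqueness, $a\mapsto\tilde a$ is a homomorphism. The quotient by this action is a spin structure on $M$, and $\psi_0$ descends to a parallel spinor on $C(M)$. Fact \ref{fact Bar} gives a Killing spinor.

2. A non-zero Killing spinor on $(M,g_t)$ gives a non-zero parallel spinor on $X_t$ that is fixed by one of the two lifts of $\rho_p$. These lifts are $\pm1$ times the lifted Reeb flow at time $\frac{2\pi}{p}$. By \eqref{equ weights}, their eigenvalues on the parallel spinors have the form $\pm e^{\pm2\pi\sqrt{-1}\,m/p}$. None of these equals $1$, because $p\nmid 2m$.

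3. A Sasakian structure on $(M,g_t)$ gives a $\Gamma$-invariant parallel orthogonal complex structure on $X_t$. By Proposition \ref{prop holonomy} and Fact \ref{fact holonomy}, it must be $\pm I_t$. But $\gamma$ is the composition of $R_j$ with an element of $T^n$, so it reverses $I_t$.

4. On $X_0$, the map $\gamma$ preserves $J_j$ and changes the signs of both $\varpi_i$ and $\varpi_k$. So it preserves $(\varpi_k\pm\sqrt{-1}\varpi_i)^2$. For one choice of sign, this is a parallel holomorphic volume form for $J_j$. Both $J_j$ and this form descend to $C(M)$.
\end{proof}

\subsection{Free actions}

\begin{lem}\label{lem free}
\begin{enumerate}
\item For all but finitely many odd primes $p$, the group $\langle\rho_p\rangle\cong\Z_p$ acts freely on $S$.
\item Suppose $m=2$, $v_1=(1,0)$, $v_2=(0,1)$, and no $v_a$ is congruent to $(1,1)$ modulo $2$. Then $\langle\gamma\rangle\cong\Z_4$ acts freely on $S$. If moreover $\langle\rho_p\rangle$ acts freely, then $\langle\rho_p,\gamma\rangle$ has order $4p$ and acts freely.
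\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem free}:]
1. The field $\xi$ has no zeros, so the isotropy groups of the circle action $R_{e^{i\theta}}$ on $S$ are finite. Only finitely many groups occur, since $S$ is compact. It suffices to take $p$ prime to their orders.

2. From Definition \ref{Def G},
\[
\gamma^2=(-1,-1,1,\dots,1)\in T^n,\qquad \gamma^4=1,\qquad \gamma\rho_p\gamma^{-1}=\rho_p^{-1}.
\]
The image of $\gamma^2$ in $T^2$ is $(\frac12,\frac12)$. By the proof of Lemma \ref{lem smooth}, the stabilizer in $T^2$ of a point of $S$ is either trivial or the circle in the direction of some $v_a$. The only element of order $2$ in that circle is $\frac{v_a}{2}$, which differs from $(\frac12,\frac12)$ by hypothesis. So $\gamma^2$ has no fixed point, and $\langle\gamma\rangle$ acts freely.

Every element of $\langle\rho_p,\gamma\rangle$ has the form $\rho_p^{s}\gamma^{l}$ with $0\leq s<p$ and $0\leq l<4$. If $l$ is odd, its square is $\gamma^2$. If $l=2$, its $p$-th power is $\gamma^2$. If $l=0$, it lies in $\langle\rho_p\rangle$. So it has no fixed point unless $s=l=0$.
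\end{proof}

\subsection{Proof of Theorem \ref{Thm 1} and its corollaries}

\begin{proof}[\textbf{Proof of Theorem \ref{Thm 1}}:]
For dimension $7$, let $m=2$, $n\geq4$, and
\[
v_1=(1,0),\qquad v_2=(0,1),\qquad v_a=(1,\,2a-4)\quad(3\leq a\leq n).
\]
These vectors are primitive, pairwise independent, and generate $\Z^2$. So they are admissible, and they satisfy the hypothesis of Lemma \ref{lem free}.2. Choose an odd prime $p$ as in Lemma \ref{lem free}.1, and apply Lemma \ref{lem descent}.
\begin{itemize}
\item $\Gamma=\langle\rho_p\rangle$ gives $\mathbb{I}$, by parts 1 and 2.
\item $\Gamma=\langle\gamma\rangle$ gives $\mathbb{II}$, by parts 3 and 4.
\item $\Gamma=\langle\rho_p,\gamma\rangle$ gives $\mathbb{III}$, by parts 1, 2 and 3.
\end{itemize}
By Lemma \ref{lem topology}, the finitely generated group $\pi_2(S/\Gamma)=\pi_2(S)$ has rank at least $n-2$. Letting $n$ vary, we obtain infinitely many homotopy types in each case.

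For dimension $15$, let $m=4$ and $n=6$. Let $v_1,\dots,v_4$ be the standard basis of $\Z^4$, and
\begin{equation}\label{equ 15}
v_5=(1,1,1,2),\qquad v_6=(1,-1,2,-1).
\end{equation}
Appendix \ref{Appendix 15} checks that this configuration is admissible. Take $\Gamma=\langle\rho_p\rangle$, with $p$ as in Lemma \ref{lem free}.1. Parts 1 and 2 of Lemma \ref{lem descent} give $\mathbb{I}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Cor Dirac}}:]
Use the spin structure for which $g_0$ has a Killing spinor. Friedrich's inequality \cite{Fr} states that on a closed spin manifold with constant scalar curvature $d(d-1)$, every eigenvalue of $D^2$ is at least $\frac{d^2}{4}$. The bound is attained if and only if there is a non-zero Killing spinor.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Cor example}}:]
The configuration \eqref{equ example} is admissible and satisfies the hypothesis of Lemma \ref{lem free}.2. Appendix \ref{Appendix isotropy} shows that $\langle\rho_3\rangle$ acts freely. The table follows from Lemmas \ref{lem free} and \ref{lem descent}.
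\end{proof}

\subsection{Proof of Proposition \ref{prop necessity}}

\begin{proof}[\textbf{Proof of Proposition \ref{prop necessity}}:]
By Myers' theorem, $\widetilde M$ is closed and $\pi_1(M)$ is finite. Fix a spin structure on $M$. Identify the spinor bundles of the metrics $g_t$ smoothly in $t$, and pull this identification back to $\widetilde M$.

The parallel spinors on the cone over $(\widetilde M,g_t)$ restrict isomorphically to the kernel $\mathcal{K}_t$ of a connection Laplacian on $\widetilde M$. These operators depend smoothly on $t$ and commute with $\pi_1(M)$. We have $\dim\mathcal{K}_t\geq2$, since the cone is simply connected, Ricci-flat and K\"ahler. We have $\dim\mathcal{K}_0=2$, by Fact \ref{fact spinors}. Upper semi-continuity gives $\dim\mathcal{K}_t=2$ for small $t$.

So the $\mathcal{K}_t$ form a continuous family of representations of a finite group. The dimension of the invariant subspace is then constant. By Fact \ref{fact Bar}, it is the number of independent Killing spinors on $M$.

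The same argument applies to parallel $2$-forms. For small $t$ they form a line, spanned by the K\"ahler form, on which $\pi_1(M)$ acts by a character independent of $t$. The metric $g_t$ on $M$ is Sasakian exactly when this character is trivial.
\end{proof}

\appendix
\appendixpage

\section{The topology of $S$: proof of Lemma \ref{lem topology}}\label{Appendix topology}

The relation $\mu_a=\langle v_a,x\rangle$ identifies $N_0/T^n$ with
\[
B\triangleq\{x\in\R^m\otimes\ImH\ |\ \textstyle\sum_a|\langle v_a,x\rangle|=1\}.
\]
Radial projection identifies $B$ with $\mathbb{S}^{3m-1}$. The subset $B^{\circ}$ on which no $\langle v_a,x\rangle$ vanishes is the complement of finitely many great spheres of codimension $3$. So it is dense, connected and simply connected.

The preimage $N^{\circ}\subset N_0$ of $B^{\circ}$ is dense, and it is a principal $T^n$-bundle over $B^{\circ}$. Hence $N_0$ is connected, and $\pi_1(N^{\circ})$ is generated by orbits of the coordinate circles.

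The complement of $N^{\circ}$ is the union of the fixed sets of these circles, which are submanifolds of codimension at least $2$. Thus $\pi_1(N^{\circ})\rightarrow\pi_1(N_0)$ is onto. Each coordinate circle has a fixed point, because $m\geq2$. So its orbits are contractible in $N_0$, and $\pi_1(N_0)=0$.

The exact homotopy sequence of $K\rightarrow N_0\rightarrow S$ now shows that $\pi_1(S)=0$ and that $\pi_2(S)\rightarrow\pi_1(K)=\Z^{n-m}$ is onto. \qed

\section{Admissibility of the configuration \eqref{equ 15}}\label{Appendix 15}

Consider the $2\times4$ matrix with rows $v_5,v_6$. Its $2\times2$ minors are
\[
\delta_{12}=-2,\quad \delta_{13}=1,\quad \delta_{14}=-3,\quad \delta_{23}=3,\quad \delta_{24}=1,\quad \delta_{34}=-5.
\]
All its entries and all these minors are non-zero, so any four of the six vectors are independent.

Any two entries in the same row are coprime. So $v_5$ or $v_6$, together with any two standard vectors, is part of a basis of $\Z^4$. Any three columns include the pair $\{1,3\}$ or the pair $\{2,4\}$, whose minor is $1$. So $v_5$ and $v_6$, together with any one standard vector, are also part of a basis. The case of three standard vectors is clear.

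\section{Isotropy of the Reeb circle in dimension $7$}\label{Appendix isotropy}

\begin{lem}\label{lem isotropy}
Let $m=2$ and $D_b\triangleq\sum_a|\det(v_a,v_b)|$. If an odd prime $p$ divides none of the $D_b$, then $\langle\rho_p\rangle$ acts freely on $S$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem isotropy}:]
Put $\zeta=e^{2\pi i/p}$, and suppose $u\zeta=\kappa u$ with $u\in N_0$ and $\kappa\in K$. The product $z_aw_a$ is fixed by $\kappa$ and is multiplied by $\zeta^2\neq1$ under $\rho_p$. So $z_aw_a=0$ for all $a$.

Write $|z_a|^2-|w_a|^2=\langle v_a,y\rangle$, where $y\in\R^2$ is non-zero. Then $\kappa_a=\zeta$ if $\langle v_a,y\rangle>0$, and $\kappa_a=\zeta^{-1}$ if $\langle v_a,y\rangle<0$.

Rotate $y$, if necessary, until it first becomes orthogonal to some $v_b$. For $a\neq b$, the sign of $\langle v_a,y\rangle$ does not change. So it equals the sign of $\det(v_a,v_b)$, up to a common factor $\pm1$. The character $\kappa\mapsto\prod_a\kappa_a^{\det(v_a,v_b)}$ of $T^n$ factors through $T^2$, hence it is trivial on $K$. This gives $\zeta^{\pm D_b}=1$, that is, $p\mid D_b$.
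\end{proof}

For the configuration \eqref{equ example} we have $(D_1,D_2,D_3,D_4)=(4,4,8,8)$. Hence $\langle\rho_p\rangle$ acts freely for every odd prime $p$.

\end{document}
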